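\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\calS}{{\mathcal{S}}}
\newcommand{\calW}{{\mathcal{W}}}
\newcommand{\calX}{{\mathcal{X}}}
\newcommand{\Eu}{\operatorname{Eu}}
\def\e{{\epsilon}}
\def\a{{\alpha}}
\def\b{{\beta}}

\begin{document}
\title[Simultaneous vanishing polyhedra]{SIMULTANEOUS VANISHING POLYHEDRA AND COLLAPSING MAPS OVER A BASE OF ANY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:(X,0)\to(\bC^k,0)$ be a complex analytic map-germ satisfying Thom's condition, with arbitrary singularities. We prove that all its fibers $X_t$, singular or not, are mapping cylinders over polyhedra $P_t$ of real dimension at most $\dim_\bC X_t$, continuously for $t$ in a full neighborhood of the origin. A single retraction onto $X_0$ collapses all the $P_t$ to $\{0\}$, is semismall on each fiber, and trivializes $f$ over the non-critical part of $X_0$. For Whitney stratifications, Thom's condition is also necessary for such families to exist at every point.
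\end{abstract}

\maketitle

\section*{Introduction}

Let $f:(X,0)\to(\bC^k,0)$ be a complex analytic map-germ, where $X\subset\bC^N$ is a reduced complex analytic space. Denote by $\B_\e\subset\bC^N$ and $D_\eta\subset\bC^k$ the closed balls of radii $\e$ and $\eta$ around the origin, and by $\BS_\e$ the boundary of $\B_\e$. For $0<\eta\ll\e\ll1$ and $t\in D_\eta$ set:
$$\calX:=X\cap\B_\e\cap f^{-1}(D_\eta),\qquad X_t:=\calX\cap f^{-1}(t),$$
with boundaries $\partial\calX:=\calX\cap\BS_\e$ and $\partial X_t:=X_t\cap\BS_\e$.

\medskip
Suppose that $k=1$, that $X$ is equidimensional and that $f$ has an isolated singularity in the stratified sense. Answering a question of Thom, L\^e and Menegon Neto (Theorem 1 of \cite{LM}, sketched in \cite{Le2}) proved that each Milnor fiber $X_t$ is the mapping cylinder of a simplicial map from $\partial X_t$ to a polyhedron $P_t$ of real dimension $\dim_\bC X_t$, and that collapsing $P_t$ to a point turns $X_t$ into $X_0$. Their construction can be carried out over a half-disk of values of $t$, but it does not go around the origin. Menegon Neto \cite{Me} treated line singularities. For plane curves, Portilla Cuadrado and Sigur{\dh}sson \cite{PS} obtained spines for all arguments of $t$ at once, by means of a gradient flow. Retractions onto the special fiber of an arbitrary function are classical (\cite{GM}, \cite{Pa}), but those constructions do not give fibers of middle dimension.

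\medskip
Our aim is to do the construction for all $t\in D_\eta$ at once, for any $k$ and for arbitrary singularities. A {\it stratification of $f$} consists of finite complex analytic stratifications $\calS=(S_\a)$ of $X$ and $(B_\b)$ of an open neighborhood of $f(X)$, such that $f$ maps each $S_\a$ submersively to some $B_\b$ and the strata lying over any one $B_\b$ satisfy the Whitney conditions. For $x\in S_\a$ set:
$$K_x:=\ker d_x(f_{|S_\a})\subset\bC^N,\qquad d_\a:=\dim_\bC K_x .$$
We say that $\calS$ is a {\it Thom stratification} if $x_n\to x$ and $K_{x_n}\to K$ imply $K_x\subset K$. The maps that admit one are Sabbah's maps without blow-up \cite{Sa1}. They include all functions, and all maps with an isolated singularity (Lemma \ref{lemma_ex}).

\medskip
We also fix a complex analytic Whitney stratification $\calW$ of $X$, usually coarser than $\calS$. Let $\Sigma$ consist of $0$ and of the points of $f^{-1}(0)$ at which the restriction of $f$ to the stratum of $\calW$ is not a submersion to $\bC^k$. We say that $f$ has an {\it isolated singularity} if $\Sigma=\{0\}$.

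\begin{theo}\label{theo_main}
Let $\calS$ be a Thom stratification of $f:(X,0)\to(\bC^k,0)$. For $0<\eta\ll\e\ll1$ there exist a compact subanalytic set $P\subset\calX$, a continuous map $\xi:\partial\calX\to P$ with $f\circ\xi=f$, and a continuous retraction $\Psi:\calX\to X_0$ with the following properties.
\begin{itemize}
\item[$(i)$] The polyhedra $P_t:=P\cap X_t$ satisfy $P_0=\{0\}$ and:
$$\dim_\bR(P_t\cap S_\a)\le d_\a\quad\text{for all $t\in D_\eta$ and all $\a$,}$$
so that $\dim_\bR P_t\le\dim_\bC X_t$. The mapping cylinder of $\xi$ is homeomorphic to $\calX$ over $D_\eta$. The homeomorphism is the identity on $\partial\calX\cup P$ and sends each segment of the cylinder, minus its end in $P$, into one stratum of $\calS$. Each $X_t$ is also the mapping cylinder of a simplicial map $\partial X_t\to P_t$, for triangulations compatible with $\calS$.

\medskip
\item[$(ii)$] One has $\Psi^{-1}(0)=P$ and $\Psi^{-1}(\partial X_0)=\partial\calX$, and the map:
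$$(\Psi,f):\Psi^{-1}(X_0\setminus\Sigma)\to(X_0\setminus\Sigma)\times D_\eta$$
is a homeomorphism.

\medskip
\item[$(iii)$] There is a complex analytic Whitney stratification of $\Sigma$ such that, if $y\in X_0\cap\Sigma$ lies in a stratum of complex dimension $e$, then $\Psi^{-1}(y)\cap X_t$ has a finite triangulation compatible with $\calS$, for every $t\in D_\eta$, and:
$$\dim_\bR\big(\Psi^{-1}(y)\cap X_t\cap S_\a\big)\le d_\a-e .$$
\end{itemize}
\end{theo}

A negative bound means that the set is empty. By $(ii)$ and $(iii)$, every collapsing map $\Psi_t:=\Psi_{|X_t}$ is semismall: over a stratum of real dimension $2e$, its fibers have dimension at most $\frac12(\dim_\bR X_t-2e)$. In the isolated case we obtain:

\begin{cor}\label{cor_isolated}
If $f:(X,0)\to(\bC^k,0)$ has an isolated singularity, there are maps $\xi_t:\partial X_0\to P_t$, depending continuously on $t\in D_\eta$, such that $X_t$ is the mapping cylinder of $\xi_t$ and $\dim_\bR P_t\le\dim_\bC X_t$. The collapsing maps $\Psi_t:X_t\to X_0$ depend continuously on $t\in D_\eta$, send $P_t$ to $\{0\}$, and map $X_t\setminus P_t$ homeomorphically onto $X_0\setminus\{0\}$.
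\end{cor}

The theorem of \cite{LM} is the case of Theorem \ref{theo_main} in which $k=1$, $\Sigma=\{0\}$ and $t$ is fixed (see Remark \ref{rem_dim}). Corollary \ref{cor_isolated} applies, for instance, over the whole base of the versal deformation of an isolated complete intersection singularity, including the discriminant.

\medskip
For Whitney stratifications the hypothesis cannot be weakened:

\begin{theo}\label{theo_converse}
Let $\calS$ be a stratification of $f:X\to\bC^k$ which is a Whitney stratification of $X$. Then conclusion $(i)$ of Theorem \ref{theo_main} holds for the germ of $f$ at every point of $X$ if and only if $\calS$ is a Thom stratification.
\end{theo}

Nor can the family $(P_t)$ be made locally trivial away from the discriminant in general (Proposition \ref{prop_mon}). We do not claim more than continuity for $\xi$ and $\Psi$. The simplicial maps in $(i)$ are chosen fiber by fiber, and the stratification in $(iii)$ may be finer than the one induced by $\calS$.

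\medskip
From \cite{Le2} and \cite{LM} we take the idea of lifting the retraction of a disk onto a tree that contains the critical values of a linear form. The new ingredients are trees whose retractions stay continuous when critical values collide, and a rule for composing mapping cylinder structures. With them, $P$ is given by explicit equations. The map $\Psi$ is assembled from tubes around the strata, in the spirit of \cite{GM}.

\medskip
Section \ref{sec_polar} introduces the polar varieties, and section \ref{sec_disk} the trees. In section \ref{sec_main} we deduce Theorem \ref{theo_main} from Propositions \ref{prop_a} and \ref{prop_b}, whose proofs occupy section \ref{sec_props}. The vector fields used there are constructed in section \ref{sec_fields}. Section \ref{sec_sharp} contains the proof of Theorem \ref{theo_converse} and the obstruction to local triviality.

\medskip
\section{Polar varieties}\label{sec_polar}

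We take a small representative $X$, closed in an open subset of $\bC^N$ on which $f$ is holomorphic, and we set $V:=f^{-1}(0)\subset X$ and $d:=\dim_\bC(V,0)$. The word subanalytic means globally subanalytic. We use the standard properties of these sets and maps (dimension, cell decomposition, triangulation, curve selection and Tietze extension), for which we refer to \cite{Dr} and \cite{Co}.

\begin{lemma}\label{lemma_ex}
If $k=1$ or if $\Sigma=\{0\}$, then $f$ has a Thom stratification that refines $\calW$.
\end{lemma}

\begin{proof}
For $k=1$ this is Hironaka's theorem \cite{Hi}. In fact, any Whitney stratification in which $V$ is a union of strata will do near $0$ (\cite{BMM}, Th\'eor\`eme 4.2.1).

Suppose that $\Sigma=\{0\}$. The critical set $C$ of $f$ relatively to $\calW$ is closed and analytic, and $f_{|C}$ is finite for suitable representatives. We stratify the base so that $C\cap f^{-1}(B_\b)$ is a manifold, \'etale over $B_\b$, along which the manifolds $(W\setminus C)\cap f^{-1}(B_\b)$, $W\in\calW$, satisfy the Whitney conditions. This is done by descending induction on the dimension: the requirements fail only inside an analytic subset of $C$ of dimension less than $\dim B_\b$, whose image we pass on to the smaller strata. All these manifolds form $\calS$. At points of $C$ one has $K_x=0$, so Thom's condition is trivial. Outside $C$, the Whitney conditions over $B_\b$ and Thom's condition follow by transversality from the Whitney conditions for $\calW$.
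\end{proof}

From here to the end of section \ref{sec_fields}, $\calS$ is a Thom stratification. Given linear forms $\ell_1,\dots,\ell_d$ on $\bC^N$, we write $\lambda_j:=(\ell_1,\dots,\ell_j)$ and $\lambda_0:=0$.

\begin{lemma}\label{lemma_flag}
There are linear forms $\ell_1,\dots,\ell_d$ and analytic sets:
$$V=Z_d\supset Z_{d-1}\supset\dots\supset Z_0=\{0\}\supset Z_{-1}=\emptyset$$
such that, near $0$:
\begin{itemize}
\item[$(i)$] $Y_e:=Z_e\setminus Z_{e-1}$ is empty or a manifold of dimension $e$. The components of the $Y_e$ form a Whitney stratification of $V$. Each of them lies in one stratum of $\calS$, in one stratum of $\calW$, and in $\Sigma$ or its complement.
\item[$(ii)$] $\lambda_e$ is finite on the germ $Z_e$ and locally biholomorphic on $Y_e$.
\item[$(iii)$] For $j\ge e$, each point of $Y_e$ has a neighborhood in which $x\in Z_j$, $y\in Y_e$ and $\lambda_j(x)=\lambda_j(y)$ imply $x=y$.
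\end{itemize}
\end{lemma}

\begin{proof}
Choose $\lambda_d$ finite on $V$. Suppose that $Z_d,\dots,Z_e$ are constructed, with $e\ge1$, and that $\lambda_j$ is finite on $Z_j$ for $j\ge e$. Then the germs $Z_j\cap\lambda_j^{-1}(\lambda_j(Z_e))$ are analytic of dimension at most $e$, and they contain $Z_e$. Hence there is an analytic germ $Z_{e-1}\subset Z_e$ of dimension less than $e$, containing $0$, such that near each point of $Z_e\setminus Z_{e-1}$:
\begin{itemize}
\item[$\circ$] $Z_e$ is smooth of dimension $e$, and $\lambda_e$ is a chart on it;
\item[$\circ$] $Z_e$ lies in one stratum of $\calS$, in one of $\calW$, and in $\Sigma$ or its complement;
\item[$\circ$] the $Y_j$, $j>e$, satisfy the Whitney conditions along $Z_e$;
\item[$\circ$] $Z_e$ coincides with $Z_j\cap\lambda_j^{-1}(\lambda_j(Z_e))$ for all $j\ge e$.
\end{itemize}
The first and last conditions give $(iii)$. A linear change of coordinates in $\bC^e$ makes the projection to $\bC^{e-1}$ finite on $\lambda_e(Z_{e-1})$. Then $\lambda_{e-1}$ is finite on $Z_{e-1}$, and the fibers of the $\lambda_j$ with $j\ge e$ have not changed.
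\end{proof}

We now make $\{0\}$ a stratum of the base, and we replace $\calS$ by the stratification formed by the $S_\a\setminus V$ and the components of the $Y_e$. It is still a Thom stratification: the spaces $K_x$ are unchanged outside $V$, they can only decrease on $V$, and for sequences in $V$ Thom's condition is Whitney's condition (a). It suffices to prove Theorem \ref{theo_main} for this refinement.

\medskip
The {\it polar varieties} of $f$ (compare \cite{LT}, \cite{Te}) are the sets:
$$\Gamma_j:=\{x\in X : \lambda_j(K_x)\ne\bC^j\},\qquad 0\le j\le d,$$
and $\Gamma_{d+1}:=X$. They are closed, by Thom's condition. On each stratum they are given by the vanishing of minors, so they are constructible, and hence analytic. Lemma \ref{lemma_flag}$(ii)$ gives the first of the following assertions, and it then gives the second one after shrinking $X$:
\begin{equation}\label{eq_polar}
\Gamma_j\cap V=Z_{j-1},\qquad (f,\lambda_{j-1})\text{ has finite fibers on }\Gamma_j\quad(1\le j\le d+1).
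\end{equation}
In particular, $d_\a\le d$ for all $\a$.

\medskip
A map $v$ on a stratified set is {\it rugose} if it is smooth on strata and if each point of each stratum $S$ has a neighborhood in which $|v(x)-v(y)|\le C|x-y|$ for all $x$ and all $y\in S$. We will use the following result of Verdier (\cite{Ve}, 4.6 and 4.8). It applies to complex analytic Whitney stratifications by Teissier's theorem (\cite{Te}, V.1.2).

\medskip
\noindent{\bf (V)} {\it If a smooth map is a submersion on each stratum, then every smooth vector field on its target lifts to a rugose vector field tangent to the strata. Rugose fields tangent to the strata have continuous local flows that preserve the strata.}

\begin{defi}
An admissible vector field on an open set $O\subset X$ is a continuous map $v:O\to\bC^N$, with $v(x)\in K_x$, which is rugose on each $O\cap f^{-1}(B_\b)$. A lift by $v$ of a rectifiable path $\gamma$ in $\bC$ is a path $z$ in $O$, contained in one fiber of $f$, such that:
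$$z(s)-z(s_0)=\int_{s_0}^s v(z)\,d\gamma\quad\text{for all }s_0,s .$$
\end{defi}

Admissible fields can be glued by smooth partitions of unity. The next lemma is proved in section \ref{sec_fields}.

\begin{lemma}\label{lemma_fields}
\begin{itemize}
\item[$(i)$] Every $w\in K_x$ is the value at $x$ of an admissible field defined near $x$. If $x\notin\Gamma_j$ and $c\in\bC^j$, there is an admissible field $v$ near $x$ with $\lambda_j(v)\equiv c$.
\item[$(ii)$] A rectifiable path has a unique lift through a given point. The lift stays in one stratum, and it can be continued as long as it stays in a compact subset of $O$.
\item[$(iii)$] Let $\gamma_n\to\gamma$ uniformly on a compact interval. Suppose that every subarc of every $\gamma_n$ has length at most $M$ times its diameter. If lifts $z_n$ of $\gamma_n$ lie in a fixed compact subset of $O$ and $z_n(s_0)\to x$, then $z_n$ converges uniformly to the lift $z$ of $\gamma$ with $z(s_0)=x$.
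\end{itemize}
\end{lemma}

\medskip
\section{The case of the disk}\label{sec_disk}

Let $\BD\subset\bC$ be the closed unit disk, with boundary $\BS^1$. Given a finite subset of $\mathring\BD$ depending on parameters, we want to present $\BD$ as a mapping cylinder over a tree containing this subset. The points may collide, and they may be permuted along loops of parameters. We deal with these two difficulties in turn.

\subsection{First step: constructing the trees}

\begin{lemma}\label{lemma_tree}
For each $m\ge0$ there is a continuous semialgebraic map:
$$\mathring\BD^m\times\BS^1\times[0,1]\to\BD,\qquad(a,u,r)\mapsto\gamma_a(u,r),$$
such that, with $Q_a:=\gamma_a(\BS^1\times\{0\})$:
\begin{itemize}
\item[$(i)$] $\gamma_a(u,1)=u$, and $\gamma_a$ maps $\BS^1\times(0,1]$ bijectively onto $\BD\setminus Q_a$;
\item[$(ii)$] $Q_a$ contains $0,a_1,\dots,a_m$, and $Q_0=\{0\}$.
\end{itemize}
\end{lemma}

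\begin{proof}
Let $0\le h<1$. On the rectangle $[-1,1]\times[0,1]$, apply first:
$$(x,y)\mapsto\big(x,\ y+(1-y)\max(h-|x|,0)\big),$$
which is a homeomorphism onto the part of the rectangle where $|x|\ge h-y$, and then:
$$(x,y)\mapsto\Big(\operatorname{sign}(x)\,\frac{|x|-c}{1-c},\ y\Big),\qquad c:=\max(h-y,0).$$
The composite is continuous in $(h,x,y)$. It fixes the top and the two vertical sides, and it is the identity if $h=0$. It maps the bottom onto the union of the bottom and the slit $\{0\}\times[0,h]$, and it maps the rest of the rectangle bijectively onto the complement of this union. For $b\in\BS^1$, identify the rectangle with half of $\BS^1\times[0,1]$ by $x\mapsto b(\sqrt{1-x^2}+ix)$. Extending by the identity, we get a self-map $\sigma_{b,h}$ of $\BS^1\times[0,1]$.

For $m=0$ set $\gamma(u,r):=ru$. For $a=(a',a_m)$, choose $(b,h)$ with $\gamma_{a'}(b,h)=a_m$. Then $h<1$, and we set:
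$$\gamma_a:=\gamma_{a'}\circ\sigma_{b,h}.$$
The number $h$ is unique, and $b$ is unique unless $h=0$, when $\sigma_{b,h}$ is the identity. So $\gamma_a$ is well defined and semialgebraic in all variables. If $a^n\to a$, every cluster value of the corresponding pairs $(b_n,h_n)$ is a possible choice for $a$; this gives continuity. Finally, $Q_a=Q_{a'}\cup\gamma_{a'}(\{b\}\times[0,h])$, and $(i)$ and $(ii)$ follow by induction.
\end{proof}

As a semialgebraic image of the circle, $Q_a$ has dimension at most one. The formula $\varrho_a(\gamma_a(u,r)):=r$ defines a function $\varrho_a(w)$ which is continuous and semialgebraic in $(a,w)$. By cell decomposition, the real and imaginary parts of the paths $\gamma_a(u,\cdot)$ are monotone on each interval of a subdivision of $[0,1]$ of bounded size. Hence there is a constant $M$, independent of $a$ and $u$, such that every subarc $\sigma$ of $\gamma_a(u,\cdot)$ satisfies:
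\begin{equation}\label{eq_length}
\operatorname{length}(\sigma)\le M\operatorname{diam}(\sigma).
\end{equation}

\subsection{Second step: ordering the points}

A moving finite set need not have a continuous ordering, but it is contained in a larger one that does.

\begin{lemma}\label{lemma_order}
Let $A'\subset A$ and $\Delta\subset A\times\mathring\BD$ be compact subanalytic sets. Suppose that $\Delta\to A$ has finite fibers and that its fibers over $A'$ are contained in $\{0\}$. Then $\Delta$ is contained in the union of the graphs of finitely many continuous subanalytic functions $a_i:A\to\mathring\BD$ that vanish on $A'$.
\end{lemma}

\begin{proof}
Triangulate $A$ so that, over each open simplex, $\Delta$ is a finite union of graphs of continuous subanalytic functions. The cluster set of such a function at a boundary point of the simplex is connected, and it lies in a fiber of $\Delta$. So it is one point, and the function extends continuously to the closed simplex, with graph in $\Delta$. Extend it by zero to $A'$, and then to $A$ by the subanalytic Tietze theorem. Finally, compose with the radial retraction of $\bC$ onto a closed disk of radius less than $1$ containing all the fibers of $\Delta$.
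\end{proof}

\medskip
\section{Proof of the main theorem}\label{sec_main}

\begin{defi}
Let $T\subset X$ be compact and let $g$ be a continuous map defined on $T$. A cylinder structure on $T$ over $g$ consists of a continuous function $\rho:T\to[0,1]$ and a continuous map $H:\rho^{-1}(1)\times[0,1]\to T$ such that:
$$H(x,1)=x,\qquad\rho(H(x,r))=r,\qquad g(H(x,r))=g(x),$$
and such that $H(\cdot,r)$ is a bijection onto $\rho^{-1}(r)$ for $r>0$. Its boundary is $\rho^{-1}(1)$ and its core is $\rho^{-1}(0)$. It is stratified if $H(x,r)$ lies in the stratum of $x$ for $r>0$.
\end{defi}

By compactness, $T$ is then the mapping cylinder of $H(\cdot,0):\rho^{-1}(1)\to\rho^{-1}(0)$. We define the {\it contractions} $\kappa_r:T\to T$, $0\le r\le1$, by $\kappa_r(H(x,s)):=H(x,rs)$ and by the identity on the core. They are jointly continuous and $\rho\circ\kappa_r=r\rho$. For $r>0$, $\kappa_r$ is a homeomorphism onto $\{\rho\le r\}$.

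\medskip
Let $L\subset Y_e$ be compact and subanalytic. The map $Y_e\times\ker\lambda_e\to\bC^N$, $(y,n)\mapsto y+n$, is biholomorphic on a neighborhood of $L\times\{0\}$. So $\pi(y+n):=y$ is a holomorphic retraction of a neighborhood of $L$ into $Y_e$, with $\lambda_e\circ\pi=\lambda_e$. Locally, $\pi$ is a function of $\lambda_e$. If $\delta>0$ is small, the compact set:
$$U:=\{x\in X:\pi(x)\in L,\ |x-\pi(x)|\le\delta\}$$
misses $\Gamma_e$, and by Lemma \ref{lemma_flag}$(iii)$:
\begin{equation}\label{eq_iso}
x\in U\cap Z_j,\quad\lambda_j(x-\pi(x))=0\quad\Longrightarrow\quad x\in L\qquad(e\le j\le d).
\end{equation}
For positive numbers $\eta,\eta_{e+1},\dots,\eta_d$ set $u_j(x):=\ell_j(x-\pi(x))/\eta_j$ and:
$$T:=\{x\in U:|f(x)|\le\eta,\ |u_j(x)|\le1\text{ for }e<j\le d\}.$$
Its {\it faces} are the sets $F_j:=T\cap\{|u_j|=1\}$, and $\partial T$ is their union. We call $T$ a {\it box of radius $\delta$ around $L$} if:
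\begin{equation}\label{eq_box}
|x-\pi(x)|<\delta\text{ on }T,\qquad F_j\cap\Gamma_j=\emptyset\quad(e<j\le d).
\end{equation}

Boxes of every small radius exist. Indeed, by compactness and (\ref{eq_iso}) for $Z_d=V$, the first condition holds as soon as $\eta$ and all the $\eta_j$ are small. Once $\eta_j$ is fixed, (\ref{eq_polar}) and (\ref{eq_iso}) for $Z_{j-1}$ show in the same way that $F_j$ misses $\Gamma_j$ as soon as $\eta,\eta_{e+1},\dots,\eta_{j-1}$ are small. So we choose $\eta_d,\dots,\eta_{e+1},\eta$ in this order.

We will decrease $\eta$ finitely many times. Each time, all the sets and maps already constructed are restricted to the new $f^{-1}(D_\eta)$. This preserves boxes and cylinder structures over $f$.

\medskip
The following two propositions are proved in the next section.

\begin{prop}\label{prop_a}
A box $T$ around $L\subset Y_e$ has a stratified cylinder structure over $(f,\pi)$ with boundary $\partial T$ and with $\rho$ subanalytic. Its core $P$ satisfies $P\cap V=L$, and each fiber of $(f,\pi)$ meets $P\cap S_\a$ in real dimension at most $d_\a-e$.
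\end{prop}

\begin{prop}\label{prop_b}
Let $T_0$ be a box of small radius $\e$ around $\{0\}$, with the structure of Proposition \ref{prop_a}. After decreasing $\eta$, there is a stratified cylinder structure on $\calX$ over $f$, with boundary $\partial\calX$, such that $T_0=\{\rho\le1/2\}$ and which is the given one on $T_0$, with $\rho$ halved. Each $X_t$ is the mapping cylinder of a simplicial map $\partial X_t\to P_t$, for triangulations compatible with $\calS$.
\end{prop}

Together they give part $(i)$ of Theorem \ref{theo_main}, with $\xi:=H(\cdot,0)$. It remains to construct $\Psi$.

\subsection{First step: covering $\partial T_0$ by boxes}

Say that $E\subset X$ is {\it saturated} if, for every $j$, each point of $Y_j$ has a neighborhood in $X$ in which the condition $x\in E$ depends only on $\lambda_j(x)$. Saturated sets form a Boolean algebra. If $E$ is saturated and $L\subset Y_e$ is compact, then for $x\in X$ close to $L$:
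\begin{equation}\label{eq_sat}
x\in E\iff\pi(x)\in E .
\end{equation}

A box $T$ around $L\subset Y_e$ is saturated, and so is $\partial T$. To see this, let $y\in T\cap Y_j$. Then $j\ge e$, because $T$ misses $\Gamma_e$. For $i>j$ we have $y\in\Gamma_i$, so $y\notin F_i$. Thus near $y$ both sets are defined by conditions on $\pi,u_{e+1},\dots,u_j$, and these are locally functions of $\lambda_j$.

\medskip
We construct compact, subanalytic, saturated sets $R_e$, disjoint from $Z_{e-1}$, and boxes $T_e$ around $L_e:=R_e\cap Z_e$, with retractions $\pi_e$, such that:
$$R_e=T_e\cup R_{e+1},\qquad T_e\cap R_{e+1}=\partial T_e .$$
Start with $R_0:=T_0$ and $R_1:=\partial T_0$. Given $R_e$, with $1\le e\le d$, the set $L_e$ is a compact subset of $Y_e$, and $L_e\setminus\Sigma$ is open and closed in it. Take $T_e$ of radius so small that:
\begin{itemize}
\item[$(a)$] (\ref{eq_sat}) holds near $T_e$ in $f^{-1}(D_\eta)$, for $R_e$ and for all $T_i$ and $\partial T_i$ with $i<e$;
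\item[$(b)$] $\pi_i\circ\pi_e=\pi_i$ on $T_i\cap T_e$, for $i<e$;
\item[$(c)$] $T'_e:=T_e\cap\pi_e^{-1}(L_e\setminus\Sigma)$ does not meet $\Sigma$.
\end{itemize}
Condition $(b)$ can be met because $\lambda_i\circ\pi_e=\lambda_i$ and $\pi_i$ is locally a function of $\lambda_i$. By $(a)$ and (\ref{eq_box}), $T_e$ lies in $R_e$ and $T_e\setminus\partial T_e$ is an open subset of $R_e$ containing $L_e$. Its complement $R_{e+1}$ has the required properties. At the end, $R_{d+1}$ is compact and misses $V$, so it becomes empty when $\eta$ is decreased.

\subsection{Second step: trivializing the boxes outside $\Sigma$}

Give $T_e$ the cylinder structure $H_e$ of Proposition \ref{prop_a}. We modify it on the open and closed part $T'_e$, for $e\ge1$.

Let $y\in T'_e\cap Y_j$. The map $(f,\lambda_j)$ is a submersion at $y$ on the stratum of $\calW$, because $f$ is one and $\lambda_j$ is a chart on $Y_j\subset V$. By Whitney's condition (a), it is a submersion on all strata of $\calW$ near $y$. By (V), the real coordinate fields of $\bC^k$ lift near $y$ to fields which are rugose for $\calW$ and killed by $\lambda_j$. We take the neighborhood of $y$ disjoint from the sets $\{|u_i|=1\}$, $i>j$.

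Gluing these fields and decreasing $\eta$, we get lifts near $T'_e$ that preserve $\pi_e$ and each face. Their flows, applied one after the other, give a homeomorphism:
$$\Phi:(T'_e\cap V)\times D_\eta\to T'_e$$
over $D_\eta$, with $\Phi(y,0)=y$, which preserves $\pi_e$ and $\partial T_e$. On $T'_e$ we redefine:
$$H_e(\Phi(y,t),r):=\Phi(H_e(y,r),t).$$
We still have a cylinder structure over $(f,\pi_e)$. It has not changed on $V$, and it is stratified outside $T'_e$. Let $P^e$ be its core. Then $P^e\cap V=L_e$, and $f$ maps $P^e\cap\pi_e^{-1}(y)$ bijectively onto $D_\eta$ for $y\in L_e\setminus\Sigma$.

\subsection{Third step: constructing the collapsing map}

By descending induction on $e$, we construct a continuous retraction $\Psi:R_e\to R_e\cap V$ such that:
\begin{equation}\label{eq_psi}
\Psi(T_j)\subset T_j\quad\text{and}\quad\pi_j\circ\Psi=\pi_j\text{ on }T_j\qquad(j\ge e).
\end{equation}
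Suppose that it is defined on $R_{e+1}=T_{e+1}\cup\dots\cup T_d$. By (\ref{eq_psi}) and $(a)$, a point $x\in R_{e+1}$ lies in $\partial T_e$ if and only if $\Psi(x)$ does. In that case $\pi_e(\Psi(x))=\pi_e(x)$, by $(b)$. So we can set:
$$\Psi(H_e(x,r)):=H_e(\Psi(x),r)\quad(x\in\partial T_e),\qquad\Psi:=\pi_e\text{ on }P^e .$$
The two formulas agree for $r=0$, since $H_e(\Psi(x),0)$ lies in $P^e\cap V=L_e$ and therefore equals $\pi_e(x)$. As $T_e$ is a mapping cylinder, we get a continuous extension to $R_e$. It is a retraction and it satisfies (\ref{eq_psi}). Having reached $R_0=T_0$, we extend $\Psi$ to $\calX$ as a product along the collar $\{1/2\le\rho\le1\}\cong\partial T_0\times[1/2,1]$ of Proposition \ref{prop_b}. Then $\rho\circ\Psi=\rho$ on $\calX$, so $\Psi^{-1}(0)=P$ and $\Psi^{-1}(\partial X_0)=\partial\calX$.

\medskip
Passing from $R_{e+1}$ to $R_e$ does not change the fibers of $\Psi$ over $R_{e+1}\cap V$. The new fibers are $P^e\cap\pi_e^{-1}(y)$ over $y\in L_e$, and $H_e(\Psi^{-1}(y),r)$ over $H_e(y,r)$, for $y\in\partial T_e\cap V$ and $0<r<1$. The points $y$ and $H_e(y,r)$ lie in the same stratum. If this stratum is in $\Sigma$, then by $(c)$ these fibers lie outside $T'_e$, where $H_e$ is stratified. The same description applies to the collar.

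Consequently, for each $y\in X_0\cap Y_j$ there are a point $y'\in L_j$ in the stratum of $y$ and a homeomorphism over $D_\eta$:
$$\Psi^{-1}(y)\cong P^j\cap\pi_j^{-1}(y'),$$
which preserves the strata if $y\in\Sigma$. For $y\in\Sigma$ the right-hand side is compact and subanalytic, and Proposition \ref{prop_a} gives $(iii)$. For $y\notin\Sigma$ it meets each fiber of $f$ exactly once. So the map in $(ii)$ is a proper continuous bijection, and hence a homeomorphism. This proves Theorem \ref{theo_main}.

\medskip
Corollary \ref{cor_isolated} follows from the theorem and Lemma \ref{lemma_ex}, since $(ii)$ then identifies $\partial\calX$ with $\partial X_0\times D_\eta$.

\medskip
\section{Proof of Propositions \ref{prop_a} and \ref{prop_b}}\label{sec_props}

\subsection{Proof of Proposition \ref{prop_a}: constructing the vanishing polyhedra}

For $e\le j\le d$ set:
$$g_j:=(f,\pi,u_{e+1},\dots,u_j):T\to A_j:=D_\eta\times L\times\BD^{j-e}.$$
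By (\ref{eq_polar}), $g_j$ has finite fibers on $T\cap\Gamma_{j+1}$.

\medskip
\underline{First step: the core.}
\medskip

Let $e<j\le d$. The {\it polar discriminant} $\Delta_j:=g_j(T\cap\Gamma_j)$ lies in $A_{j-1}\times\mathring\BD$, by (\ref{eq_box}), and it has finite fibers over $A_{j-1}$. By (\ref{eq_polar}) and (\ref{eq_iso}), its fibers over $\{0\}\times L\times\{0\}$ are contained in $\{0\}$. Lemma \ref{lemma_order} gives a continuous subanalytic map $a^j:A_{j-1}\to\mathring\BD^m$, vanishing on $\{0\}\times L\times\{0\}$, such that the graphs of its components cover $\Delta_j$. We abbreviate $a^j(g_{j-1}(x))$ to $a^j(x)$ and we set:
$$\rho_j(x):=\varrho_{a^j(x)}(u_j(x)),\qquad\rho:=\max(0,\rho_{e+1},\dots,\rho_d).$$
These functions are continuous and subanalytic. Moreover, $\rho_j^{-1}(1)=F_j$, and $\rho_j$ vanishes on $T\cap\Gamma_j$. The core will be:
$$P:=\rho^{-1}(0)=\{x\in T:u_j(x)\in Q_{a^j(x)}\text{ for }e<j\le d\}.$$

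Clearly $L\subset P$. If $x\in P\cap V$, the equality $Q_0=\{0\}$ gives successively $u_{e+1}(x)=0,\dots,u_d(x)=0$, so $x\in L$ by (\ref{eq_iso}).

If $S_\a$ meets $T$, then $d_\a\ge e$, because $T$ misses $\Gamma_e$. Since $S_\a\subset\Gamma_{d_\a+1}$, the map $g_{d_\a}$ has finite fibers on $T\cap S_\a$. On $P$, once $f$ and $\pi$ are fixed, each of the coordinates $u_{e+1},\dots,u_{d_\a}$ lies in a set of dimension at most one determined by the preceding coordinates. This gives the bound $d_\a-e$.

\medskip
\underline{Second step: a cylinder structure for each $\rho_j$.}
\medskip

Fix $j$. For $x\in T\setminus\Gamma_j$, let $p$ be the largest index greater than $j$ with $x\in F_p$, or $p:=j$ if there is none. Then $x\notin\Gamma_p$. By Lemma \ref{lemma_fields}$(i)$, there is an admissible field near $x$ on which $\ell_j=\eta_j$ and $\ell_i=0$ for all other $i\le p$. We take its domain disjoint from the sets $\{|u_i|=1\}$, $i>p$. A partition of unity gives an admissible field $v$ on a neighborhood of $T\setminus\Gamma_j$ such that:
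$$\lambda_{j-1}(v)=0,\qquad\ell_j(v)=\eta_j,\qquad\ell_i(v)=0\text{ near }\{|u_i|=1\}\quad(i>j).$$
Along a lift of a path $\gamma$, the map $g_{j-1}$ and the difference $u_j-\gamma$ are constant. For $i>j$, the lift can neither reach nor leave $\{|u_i|=1\}$.

For $x\in F_j$, let $r\mapsto H^j(x,r)$ be the lift of $r\mapsto\gamma_{a^j(x)}(u_j(x),r)$ with $H^j(x,1)=x$. By the preceding remarks and (\ref{eq_box}), it stays in $T$, and $\rho_j(H^j(x,r))=r$. For $r_0>0$ the set $\{\rho_j\ge r_0\}$ is compact and misses $\Gamma_j$. So Lemma \ref{lemma_fields} and (\ref{eq_length}) show that $H^j$ is defined and continuous on $F_j\times(0,1]$, and that it preserves the strata. Lifting the same paths in the opposite direction, and using Lemma \ref{lemma_tree}$(i)$, we see that $H^j(\cdot,r)$ is a bijection onto $\rho_j^{-1}(r)$.

\medskip
We claim that $H^j(\cdot,r)$ converges uniformly as $r\to0$. Otherwise there are arcs $C_n=H^j(\{x_n\}\times[r'_n,r_n])$, with $r_n\to0$, whose diameters are at least some $\theta>0$. The lengths of the arcs $u_j(C_n)$ tend to $0$, by (\ref{eq_length}) and the uniform continuity of $\gamma$ on compact sets. So a subsequence of the $C_n$ converges, in the Hausdorff metric, to a connected set $C$ of diameter at least $\theta$ contained in one fiber of $g_j$.

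This fiber meets $\Gamma_j$ in a finite set, so there is a point $z\in C\setminus\Gamma_j$. Choose a closed ball around $z$, of radius $2\theta'<\theta/2$, that misses $\Gamma_j$. The field $v$ is bounded on the part of $T$ in this ball. Hence the length of the part of $C_n$ in the ball tends to $0$. But for large $n$ the arc $C_n$ comes within $\theta'$ of $z$ and also leaves the ball, so this length is at least $\theta'$. This contradiction proves the claim.

\medskip
Thus $(\rho_j,H^j)$ extends to a stratified cylinder structure on $T$ over $g_{j-1}$. For $r>0$ and $i>j$, its contractions satisfy:
\begin{equation}\label{eq_faces}
\kappa^j_r(x)\in F_i\iff x\in F_i .
\end{equation}

\medskip
\underline{Third step: composing the structures.}
\medskip

We show by descending induction on $j$ that $\rho':=\max(0,\rho_j,\dots,\rho_d)$ is the function of a stratified cylinder structure over $g_{j-1}$. For $j=d+1$ the function is zero and there is nothing to prove.

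Suppose that $\rho'':=\max(0,\rho_{j+1},\dots,\rho_d)$ is the function of such a structure over $g_j$, with contractions $\kappa''_r$. Since $\rho_j$ is a function of $g_j$, it is preserved by $\kappa''_r$. Therefore, for $r>0$, the map:
$$h_r:=\kappa''_r\circ\kappa^j_r$$
is a stratum-preserving bijection from $T$ onto $\{\rho_j\le r,\ \rho''\le r\}=\{\rho'\le r\}$. For all $r\ge0$ we have:
$$\rho_j(h_r(x))=r\rho_j(x),\qquad\rho''(h_r(x))=r\rho''(\kappa^j_r(x)).$$
By (\ref{eq_faces}), for $r>0$ the equality $\rho'(h_r(x))=r$ holds if and only if $\rho'(x)=1$. So $H(x,r):=h_r(x)$, for $\rho'(x)=1$, is the required structure. The case $j=e+1$ is Proposition \ref{prop_a}. \qed

\begin{remark}\label{rem_dim}
Suppose that $\dim X=d+k$, as in \cite{LM}. Then one can make $\dim_\bR P_t$ exactly $d$ for $t\ne0$. Indeed, for a small box around $\{0\}$ the finite map $g_d$ is surjective. If we add $|t|/(2\eta)$ to the components of each $a^j$, all the trees over $t\ne0$ have dimension one, so $g_d(P_t)$ has dimension $d$.
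\end{remark}

\subsection{Proof of Proposition \ref{prop_b}: passing from the box to the ball}

If $\e$ is small, then for each $y\in V\cap\B_\e\setminus\{0\}$ there is a vector in $K_y$ along which $|x|^2$, and every $|\ell_j|^2$ with $\ell_j(y)\ne0$, have negative derivative. Otherwise, the curve selection lemma gives a real analytic arc $y(s)$ with $y(0)=0$ which, for $s>0$, lies in one stratum and consists of points with no such vector. But $-y'(s)$ is such a vector for small $s>0$.

Let $E:=\calX\setminus(T_0\setminus\partial T_0)$. Lemma \ref{lemma_fields}$(i)$ and a partition of unity give an admissible field $v$ near the compact set $E\cap V$, along which $|x|^2$ has negative derivative, and so does $|u_j|^2$ wherever $|u_j|\ge1$. After decreasing $\eta$, it is defined near $E$. By (\ref{eq_box}), $\partial T_0$ and $\partial\calX$ are disjoint. Since $E$ is compact, each trajectory of $v$ in $E$ starts on $\partial\calX$ and ends on $\partial T_0$ after a finite time, and it meets each of them only once. By Lemma \ref{lemma_fields}, the trajectories stay in strata and in fibers of $f$, and they and their durations depend continuously on the starting point. Rescaling time identifies $E$ with $\partial T_0\times[1/2,1]$. This extends the cylinder structure to $\calX$.

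\medskip
Now fix $t$. The function $\rho$ is subanalytic on $T_0\cap X_t$. So this set has a triangulation, compatible with $\calS$, for which $\rho$ is affine on each simplex (\cite{Co}, Theorem 4.5). Then $P_t$ is a full subcomplex. Let $J$ be the subcomplex of the simplices disjoint from $P_t$, and let $r\in(0,1/2)$ be smaller than the positive values of $\rho$ at the vertices.

The pairs $(p,q)\in P_t\times J$ that lie in a common simplex form a compact polyhedron. The segments $[p,q]$ identify it with $X_t\cap\{\rho=r\}$, and they identify the mapping cylinder of $(p,q)\mapsto p$ with $X_t\cap\{\rho\le r\}$. This map is piecewise linear, so it is simplicial after subdivision. Finally, $\kappa_r$ is a stratum-preserving homeomorphism from $X_t$ onto $X_t\cap\{\rho\le r\}$ which fixes $P_t$ and takes $\partial X_t$ onto the level $r$. \qed

\medskip
\section{Proof of Lemma \ref{lemma_fields}: constructing the vector fields}\label{sec_fields}

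\subsection{First step: fields over one stratum of the base}

Call a field {\it vertical} if its value at each point $x$ is in $K_x$. Let $x\in f^{-1}(B_\b)$ and $w\in K_x$. Choose a linear map $q$ on $\bC^k$ which is a chart on $B_\b$ at $f(x)$, and a linear projection $p:\bC^N\to K_x$. By Whitney's condition (a), $(q\circ f,p)$ is a submersion on all strata of $f^{-1}(B_\b)$ near $x$. By (V), the constant field $(0,w)$ has a rugose lift. This lift is vertical and takes the value $w$ at $x$.

Rugose fields are continuous. So partitions of unity give two facts on any open subset of $f^{-1}(B_\b)$. There is a rugose vertical field with a prescribed value at a given point. Moreover, any continuous vertical field can be approximated by a rugose vertical one, with error less than a given positive continuous function.

\subsection{Second step: passing from one stratum of the base to the next}

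Thom's condition says that $x\mapsto K_x$ is a lower semicontinuous family of closed convex subsets of $\bC^N$. By Michael's selection theorem (\cite{Mi}, Theorem $3.2''$ and Proposition 1.4), a continuous selection of such a family over a closed subset of a metric space extends to the whole space.

Take a small open neighborhood $O$ of $x$ in $X$. We can number the non-empty sets $O\cap f^{-1}(B_\b)$ as $O_1,O_2,\dots$ so that $x\in O_1$ and each $C_m:=O_1\cup\dots\cup O_m$ is closed in $O$. Start with a rugose vertical field $v$ on $O_1$ with $v(x)=w$. If $v$ is defined on $C_{m-1}$, extend it to a continuous vertical field $v'$ on $C_m$. On $O_m$, let $v$ be a rugose vertical field with:
$$|v-v'|<\operatorname{dist}(\,\cdot\,,C_{m-1}).$$
Then $v$ is continuous on $C_m$. After finitely many steps we have an admissible field.

If $x\notin\Gamma_j$, choose admissible fields $v_1,\dots,v_j$ such that the $\lambda_j(v_i(x))$ form a basis of $\bC^j$. Near $x$, solve $\sum b_i\lambda_j(v_i)=c$. By Cramer's rule the functions $b_i$ are continuous, and rugose over each $B_\b$. So $\sum b_iv_i$ is admissible. This proves $(i)$.

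\subsection{Third step: lifting paths}

Parametrize $\gamma$ by arc length. The fields $v$ and $iv$ are smooth on each manifold $S_\a\cap f^{-1}(t)$ and tangent to it. So the equation $y'=\gamma'v(y)$ has a local solution in this manifold through any given point $y(s_0)$. If $z$ is any lift with $z(s_0)=y(s_0)$, rugosity gives, for $s$ near $s_0$:
$$|z(s)-y(s)|\le C\,\Big|\int_{s_0}^s|z-y|\Big| .$$
By Gronwall's lemma, $z=y$ near $s_0$. Hence lifts are unique and their stratum is locally constant. A lift that stays in a compact subset of $O$ is Lipschitz, so it has a limit, from which it can be continued. This proves $(ii)$.

In $(iii)$, the field $v$ is bounded on the given compact set, so the hypothesis on lengths makes the $z_n$ equicontinuous. Let $z$ be a uniform limit of a subsequence. The $\gamma_n$ have bounded lengths and $v(z_n)\to v(z)$ uniformly, so $\int v(z_n)\,d\gamma_n\to\int v(z)\,d\gamma$. Thus $z$ is a lift of $\gamma$ with $z(s_0)=x$. Uniqueness and Ascoli's theorem give $(iii)$. \qed

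\medskip
\section{Sharpness of the main theorem}\label{sec_sharp}

\subsection{Proof of Theorem \ref{theo_converse}: recovering Thom's condition}

One implication is Theorem \ref{theo_main}. For the other, we pass from topology to conormal spaces through characteristic cycles, as \cite{BMM} does for functions. Recall that the local Euler obstruction $\Eu_A$ of an analytic set $A$ is constant on connected Whitney strata and is unchanged by transversal slicing, and that the functions $\Eu_A$, for $A$ irreducible, are linearly independent (see \cite{BS}, \cite{Sa2}). We use Sabbah's specialization theorem (\cite{Sa2}, \S4):

\medskip
\noindent{\bf (S)} {\it Let $(Z_\tau)$ be the fibers of an equidimensional analytic subset of $\Omega\times\mathring\BD$, with $\Omega\subset\bC^N$ open, which has no component in a fiber. The limits, as $\tau\to0$, $\tau\neq0$, of covectors conormal to the regular parts of the $Z_\tau$ form the union of the conormal spaces of distinct irreducible sets $A_i\subset Z_0$. The function which assigns to $y$ the Euler characteristic of the Milnor fiber of $\tau$ at $(y,0)$, weighted by $\Eu_{Z_\tau}$, equals $\sum m_i\Eu_{A_i}$, with all $m_i\ne0$.}

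\medskip
We also use an elementary {\it interleaving principle}: if three maps are composable, and both composites of two consecutive ones are equivalences, then all three are equivalences.

\medskip
Assume that $(i)$ holds at every point, and take the strata of $\calS$ connected. It is enough to check Thom's condition at one point, say $0\in V=f^{-1}(0)$. For $y\in V$, let $\rho_y$ be the function of the cylinder structure at $y$. Its core meets $V$ only at $y$. So the sets $N_y:=\{\rho_y<r,\ |f|<\eta\}$, for small $r$ and $\eta$, form a basis of open neighborhoods of $y$ in $X$. Fix a stratum $B$ of the base with $0\in\overline B$, and let $G$ be the intersection of $f^{-1}(B)$ with the closure of a stratum of $\calS$.

\medskip
\underline{First step: the fibers of $G\cap N_y$.}
\medskip

Set $G(r):=G\cap\{\rho_y<r\}$, and let a subscript indicate the part over a subset of $B$. The contractions show that the inclusions between the $G(r)$ are fiber homotopy equivalences. Let $t\in B\cap\mathring D_\eta$ and $0<r_1<r_2<r_3<r$. The flows given by (V) provide a neighborhood $O$ of $t$ in $B$ and an open embedding $\Phi:G(r_3)_t\times O\to G_O$ over $O$ that extends the inclusion. For $O$ small, compactness gives:
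$$\Phi(G(r_1)_t\times O)\subset G(r_2)_O\subset\Phi(G(r_3)_t\times O)\subset G(r)_O .$$
By interleaving, $f:G\cap N_y\to B\cap\mathring D_\eta$ is locally fiber homotopy trivial. So its fibers are weakly equivalent to its homotopy fibers \cite{Do}. By the local conic structure of $B$ at $0$, it follows that all inclusions between small sets $G\cap N_y$, for a fixed $y$, are weak equivalences.

\medskip
\underline{Second step: moving $y$ in its stratum.}
\medskip

Let $S$ be the stratum of $y$. By the Thom--Mather theorem \cite{Ma}, $y$ has an open neighborhood $U$ in $X$ which is, as a stratified space, the product of a ball in $S$ and an open cone. Every $y'\in S\cap U$ has a basis of neighborhoods $U'\subset U$ of the same form, for which $G\cap U'\subset G\cap U$ is a homotopy equivalence. If $y'\in V$, interleaving shows that $G\cap N_{y'}\subset G\cap U$ is a weak equivalence for all small $N_{y'}$.

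Therefore, for $y'\in S\cap V$ close to $y$, the inclusion $G\cap N_{y'}\subset G\cap N_y$ is a weak equivalence. By the first step, it is also one on the fibers over all small $t\in B$.

Let $c$ be a holomorphic arc with $c(0)=0$ and $c(\tau)\in B$ for $\tau\ne0$. The family $G_{c(\tau)}$ has a Milnor fiber at $y$, cut out by a small ball; for small $\tau$, a change of radius induces a homotopy equivalence (\cite{Le1}, \cite{LT}). By interleaving, this Milnor fiber is equivalent to $(G\cap N_y)_{c(\tau)}$. Hence its Euler characteristic is a locally constant function of $y$ on each $S\cap V$.

\medskip
\underline{Third step: limits of conormal vectors.}
\medskip

Let $S_\a$ lie over $B$, let $x_n\in S_\a$ tend to $0$, and let $\omega_n\to\omega$ be linear forms with $\omega_n(K_{x_n})=0$. We must show that $\omega(K_0)=0$. The pairs $(x,\omega')$ with $x\in S_\a$ and $\omega'(K_x)=0$ form a constructible set. So $(0,\omega)$ is the limit of a holomorphic arc $(x(\tau),\omega(\tau))$ lying in this set for $\tau\neq0$.

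Set $c(\tau):=f(x(\tau))$, and apply (S) to the closure of the family $S_\a\cap f^{-1}(c(\tau))$, $\tau\ne0$. For $\tau\ne0$ its fiber $Z_\tau=\overline{S_\a}\cap f^{-1}(c(\tau))$ is a transversal slice of $\overline{S_\a}$. So $\Eu_{Z_\tau}$ is the restriction of $\Eu_{\overline{S_\a}}$, which is a linear combination of characteristic functions of closures of strata. By the second step, $\sum m_i\Eu_{A_i}$ is constant on the components of the sets $S\cap V$. These components form a Whitney stratification of $V$, so this function is a linear combination of the Euler obstructions of their closures. By linear independence, each $A_i$ is one of these closures. As $(0,\omega)$ lies in the conormal space of some $A_i$, Whitney's condition (a) gives $\omega(K_0)=0$. \qed

\subsection{The obstruction to local triviality}

For plane curves, the following observation appears in the introduction of \cite{PS}.

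\begin{prop}\label{prop_mon}
Let $k=1$ and let $P$ be as in Theorem \ref{theo_main}$(i)$. If $P\setminus P_0\to D_\eta\setminus\{0\}$ is a locally trivial fibration, then the monodromy of $f$ has finite order on $H_n(X_t;\mathbb Z)$, where $t\neq0$ and $n=\dim_\bC X_t$.
\end{prop}

\begin{proof}
Since $P$ is a fiberwise deformation retract of $\calX$, the monodromy is induced by a homeomorphism of $P_t$. This homeomorphism preserves the set $P_t^\circ$ of points having a neighborhood homeomorphic to $\bR^n$, whose complement is a subcomplex of dimension less than $n$. So $H_n(P_t)$ embeds equivariantly in $H_n(P_t,P_t\setminus P_t^\circ)$. The latter group is free on the fundamental classes of the orientable components of $P_t^\circ$, and these are permuted up to sign.
\end{proof}

The monodromy of $(x^2+y^3)(x^3+y^2)$ has infinite order \cite{AC}. So already for this plane curve, no family of polyhedra as in Theorem \ref{theo_main} is locally trivial over the punctured disk.

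\vspace{0.5cm}
\end{document}
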